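\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Cover}{\textsc{Cover}}
\newcommand{\ninf}[1]{\|#1\|_\infty}

\begin{document}

\title{Optimal Processor Allocation in Polynomial Time for Every Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the problem of choosing $k$ of $n$ given points in $\mathbb{R}^d$ so that the sum of their pairwise $L_1$ distances is as small as possible. Bender et al.\ gave a $(2-\frac1{2d})$-approximation and, for constant $d$, an approximation scheme. We solve the problem exactly in polynomial time for every constant $d$. The algorithm allows arbitrary rational coordinates and point costs, and it lists all optimal solutions. As a consequence, maximum cut and maximum bisection under $L_1$ distances are polynomial in every fixed dimension. For the plane we also give a simple $O(n^4k^3)$ algorithm.
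\end{abstract}

\section{Introduction}

We give exact algorithms for the following selection problem. The input is a set $P$ of $n$ distinct points in $\mathbb{R}^d$ with rational coordinates, and an integer $k$. The task is to find a set $S\subseteq P$ of $k$ points that minimizes
\[ w(S)=\sum_{\{p,q\}\subseteq S}\|p-q\|, \]
where $\|\cdot\|$ is the $L_1$ norm. We write $w(p,S)=\sum_{q\in S}\|p-q\|$.

\paragraph{Motivation: Allocating Processors on a Mesh.}
If $P$ is the set of idle processors of a mesh computer and a job asks for $k$ of them, then $w(S)/\binom k2$ is the average number of hops between two processors of the job. Leung et al.~\cite{leung} found that this number correlates with the job's completion time. Since other jobs occupy parts of the machine, $P$ need not have any regular shape.

\paragraph{Related Algorithmic Work.}
Krumke et al.~\cite{krumke} give a $2$-approximation in every metric space, and Eremin et al.~\cite{eremin} obtain this factor in the presence of nonnegative point costs. For $L_1$ distances, Bender et al.~\cite{bender} show that a median heuristic has ratio exactly $7/4$ in the plane and $2-\frac1{2d}$ in dimension $d$. They also give a polynomial-time approximation scheme (PTAS) for constant $d$, and exact algorithms for $d=1$ and for $k=3$ in the plane. To our knowledge the PTAS has remained the best guarantee, and neither a polynomial algorithm nor NP-hardness was known for any fixed $d\ge2$.

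The closest exact result is due to Demaine et al.~\cite{towns}. When every point of $\mathbb{Z}^2$ is available, they find an optimal set in time $O(k^{7.5})$. Their dynamic program follows a rectangle inscribed in the solution, and it relies on symmetries that optimal sets have in the full grid.

A related problem is to split a point set into two parts with the largest total distance between them. This is \emph{maximum cut}, or equivalently \emph{min-sum $2$-clustering}. It has approximation schemes in metric spaces~\cite{vega,indyk} and is NP-hard in Euclidean spaces of unbounded dimension~\cite{ageev}. Karpinski, Lingas, and Sledneu solve it exactly on the line~\cite{kls1} and in trees~\cite{kls2}, and they ask about geometric metrics of dimension greater than one.

\paragraph{Our Results.}
We replace approximation by exact optimization in all fixed dimensions.
\begin{itemize}
\item In the plane, we find an optimal set in time $O(n^4k^3)$ (Theorem~\ref{th:plane}).
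\item For every fixed $d$, we list all optimal sets in polynomial time, even if the points carry arbitrary costs (Theorem~\ref{th:main}). This is the main result. The exponent is polynomial in $d$ but very large, so the algorithm settles the complexity of the problem without being practical.
\item We deduce polynomial algorithms for maximum cut and maximum bisection under $L_1$ distances in fixed dimension (Corollary~\ref{co:cut}). This answers the question of~\cite{kls2} for these problems in the $L_1$ metric.
\end{itemize}
The restriction on the dimension is needed: a standard reduction shows that the problem is NP-hard when $d$ is part of the input (Section~\ref{sec:more}). Running times count arithmetic operations, all on numbers of polynomial length.

\section{Exact Algorithm for Two-Dimensional Point Sets}

We use a moving rectangle, as Demaine et al.~\cite{towns} do, but without any symmetry. Sort $P$ once by $x$-coordinate and once by $y$-coordinate, breaking ties arbitrarily. A \emph{sweep} maintains an interval $I$ of the $x$-order and an interval $J$ of the $y$-order. At the start, $I=P$, and $J$ is an empty interval at some position. Each move either deletes an end point of $I$ or extends $J$ by one point. At the end, $I=\emptyset$ and $J=P$. The sweep \emph{selects} $p$ if $p$ enters $J$ before it leaves $I$.

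\begin{lemma}\label{le:sweep}
Every optimal set $S$ is the set selected by some sweep.
\end{lemma}

\begin{proof}
Let $f(p)=w(p,S)$. Replacing $p\in S$ by $q\notin S$ changes $w$ by $f(q)-f(p)-\|p-q\|$, as noted in~\cite{towns}. Hence $f(q)>f(p)$, and there is a number $\lambda$ with $f<\lambda$ on $S$ and $f>\lambda$ on $P\setminus S$.

Write $f=f_x+f_y$, where $f_x$ sums the $x$-distances and $f_y$ the $y$-distances. Since $f_x$ is a convex function of $x$, its maximum over an interval of the $x$-order is attained at an end. So the points can leave $I$ in order of nonincreasing $f_x$. By the same argument in reverse, they can enter $J$ in order of nondecreasing $f_y$. Let $p$ leave $I$ at time $\lambda-f_x(p)$ and enter $J$ at time $f_y(p)$. Then $p$ is selected exactly when $f(p)<\lambda$. \qed
\end{proof}

\begin{theorem}\label{th:plane}
For $d=2$, an optimal set can be found in time $O(n^4k^3)$.
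\end{theorem}

\begin{proof}
If $p=(p_x,p_y)$ has rank $i_p$ within $S$ in the $x$-order and rank $j_p$ in the $y$-order, then, as in~\cite{bender},
\[ w(S)=\sum_{p\in S}(2i_p-k-1)\,p_x+\sum_{p\in S}(2j_p-k-1)\,p_y . \]
A state consists of $I$, $J$, and three counters in $\{0,\dots,k\}$. The counters $\ell$ and $\ell'$ give the numbers of selected points deleted so far from the left and right ends of $I$. The counter $m$ gives the number of selected points below $J$.

A point leaving $I$ is selected exactly when it lies in $J$. In that case its $x$-rank is $\ell+1$ at the left end and $k-\ell'$ at the right end, and we increase the corresponding counter. A point entering $J$ is selected exactly when it lies in $I$. In that case, at the bottom of $J$, its $y$-rank is $m$ and we decrease $m$. At the top its $y$-rank is $m+\ell+\ell'+|I\cap J|+1$, evaluated before the move. We charge each of these moves the matching term of $w(S)$. All other moves are free.

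Initial states have $\ell=\ell'=0$ and any $m$. Final states have $\ell+\ell'=k$ and $m=0$. Paths from initial to final states correspond to sweeps that select $k$ points, and the length of a path is the value of $w$ on the selected set. The state graph is acyclic, with $O(n^4k^3)$ nodes of outdegree at most four, and $|I\cap J|$ can be read from a table of prefix sums. By Lemma~\ref{le:sweep}, a shortest path gives an optimal set. \qed
\end{proof}

\section{Exact Algorithm for Higher-Dimensional Spaces}

We now give each point a rational cost $c(p)$, of either sign. For any function $c$ on points, $c(Z)$ means $\sum_{p\in Z}c(p)$. A $k$-set is \emph{optimal} if it minimizes $c(S)+w(S)$.

\begin{theorem}\label{th:main}
All optimal $k$-subsets of $n$ points in $\mathbb{R}^d$ can be listed deterministically in time $n^{O(d^{72})}$.
\end{theorem}

The plan is to determine a constant fraction of the solution from a constant number of bits of information. Then $O(\log n)$ bits determine all of it. If the points live at a single length scale, we guess the distribution of $S$ roughly and rank the points by estimated marginal cost, much as in the PTAS of~\cite{bender}. The best-ranked points all belong to $S$, or the worst-ranked points all lie outside $S$, because otherwise a large exchange improves $S$. Most of the work concerns inputs with many length scales. There we locate the scale of the outermost part of $S$, and we recover that part by submodular minimization.

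\subsection{Branching}

Put $D=10^6d^5$ and $\eta=D^{-7}$. An \emph{in-guess} is a subset of $P$ with at least $\eta k$ points. It is \emph{correct} for $S$ if it is contained in $S$. An \emph{out-guess} is a subset of $P$ with at least $\eta n$ points. It is \emph{correct} for $S$ if it is disjoint from $S$.

\begin{proposition}\label{pr:list}
Let $D\le k\le n/2$. In time $2^{O(d^{37})}n^{O(1)}$ one can compute a list of $2^{O(d^{37})}$ guesses that contains a correct guess for every optimal set.
\end{proposition}

This implies Theorem~\ref{th:main}, as follows. If $\min(k,n-k)<D$, try all $k$-sets. If $k>n/2$, search for the complement $T=P\setminus S$ instead. The identity
\[ w(P\setminus T)=w(P)-\sum_{p\in T}w(p,P)+w(T) \]
shows that this is the same problem with costs $-c(p)-w(p,P)$.

Now branch over the list. For an out-guess $J$ with $|J|\le n-k$, delete $J$. For an in-guess $J$ with $|J|\le k$, delete $J$, subtract $|J|$ from $k$, and add $w(p,J)$ to each remaining cost. Solve these instances recursively and keep the cheapest of the resulting sets. By induction every optimal set is found. Each branch multiplies $k(n-k)$ by at most $1-\eta$, so the depth is $O(\eta^{-1}\log n)=O(d^{35}\log n)$. This gives the stated time bound.

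It remains to prove Proposition~\ref{pr:list}.

\subsection{The List of Guesses}

Let $t=\lfloor k/(144d^2)\rfloor$ and $r=2\lfloor t/(128d)\rfloor$. Since $k\ge D$,
\begin{equation}\label{eq:par}
\frac{k}{150d^2}\le t\le\frac{k}{144d^2},\qquad
\frac{k}{10^4d^3}\le r\le\frac{t}{64d},\qquad \eta k\le \frac t8 .
\end{equation}

\paragraph{The Origin.}
In each coordinate take the interval from the $\lceil n/(8d)\rceil$-th smallest to the $\lceil n/(8d)\rceil$-th largest value. The product of these intervals is a box with at least $3n/4$ points of $P$. Move its center to the origin, and rename the coordinates so that the first side is a longest one. Call its length $2R$; it is positive because the points are distinct. Write
\[ C(\rho)=\{p\in P:\ninf p\le\rho\}. \]
Then $|C(R)|\ge 3n/4$. Moreover, at least $n/(8d)$ points have first coordinate at least $R$, and at least $n/(8d)$ have first coordinate at most $-R$.

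\paragraph{Halfspaces.}
A \emph{direction} is one of the $2d$ vectors $\pm e_1,\dots,\pm e_d$. For a direction $e$ and $x\ge0$ put
\[ p_e=\max(0,\langle p,e\rangle),\qquad H_{e,x}=\{p:p_e>x\}. \]
We write $Z(H)=|Z\cap H|$, and $\int\cdots dH$ stands for $\sum_e\int_0^\infty\cdots dx$ with $H=H_{e,x}$. The halfspaces containing $p$ have measure $\|p\|$, and those containing exactly one of $p,q$ have measure $\|p-q\|$. So for $|Z|=k$,
\[ w(Z)=\int Z(H)\bigl(k-Z(H)\bigr)\,dH=k\sum_{p\in Z}\|p\|-\int Z(H)^2\,dH . \]
For a function $a$ on points and a set $Z$ of any size, define
\[ \Gamma_a(Z)=a(Z)-\int Z(H)^2\,dH . \]
Let $b(p)=c(p)+k\|p\|-b_0$, where the constant $b_0$ makes $0$ a median of the values of $b$ on $C(R)$. The optimal sets are the $k$-sets that minimize $\Gamma_b$.

We use two subroutines.

\paragraph{The Cube Test at Radius $\rho\ge R$.}
Let $M=4d/\eta$, and cut $[0,\rho]$ into $M$ equal intervals. For each direction $e$ choose a nonincreasing function $\psi_e$ that is constant on each interval and has values in $\{0,k/M,\dots,k\}$. For every such choice compute
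\[ \tilde g(p)=b(p)-2\sum_e\int_0^{p_e}\psi_e(x)\,dx\qquad(p\in C(\rho)). \]
Output the $\lceil\eta k\rceil$ points of $C(\rho)$ with smallest $\tilde g$ as an in-guess, and the $\lceil\eta n\rceil$ points with largest $\tilde g$ as an out-guess. There are at most $4^{2dM}=2^{O(d^{37})}$ choices.

\paragraph{The Procedure $\Cover(E,a,\mu,u)$.}
The arguments are a point set $E$, a function $a$ on $E$, a number $\mu>0$, and a nonnegative step function $u$ on halfspaces. Let $h_H(x)=x^2$ for $x\le u(H)$, and $h_H(x)=2u(H)x-u(H)^2$ for larger $x$. The procedure returns a set $Z\subseteq E$ minimizing
\[ F(Z)=a(Z)-2\mu|Z|-\int h_H(Z(H))\,dH . \]
Each $h_H$ is convex, so $F$ is submodular: $F(Y\cap Z)+F(Y\cup Z)\le F(Y)+F(Z)$. A submodular function on the subsets of $E$ can be minimized with $|E|^{O(1)}$ evaluations and arithmetic operations~\cite{iff,schrijver}.

The function $u$ will be either constant or a \emph{staircase on $E$}, defined as follows. For each direction $e$, list $E$ by decreasing $p_e$, cut the list into blocks of $r/2$ points (the last may be shorter), and mark some of the blocks. Then $u(H_{e,x})$ is $r/2$ times the number of marked blocks of this list that meet $H_{e,x}$. If $|E|\le k/4$, there are $2^{O(d^4)}$ staircases by~\eqref{eq:par}.

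\medskip
\noindent\fbox{\begin{minipage}{0.96\linewidth}
\begin{enumerate}
\item Run the cube test at radius $R$. Record $2R$ as a \emph{scale}.
\item For each vector $(m_e)\in\{0,k/D,2k/D,\dots,k\}^{2d}$, let
\[ g^*(p)=b(p)-2\sum_e m_ep_e,\qquad V=\{p\in P: g^*(p)<-3dkR\}. \]
If $|V|\ge\eta k$, output as an in-guess the $\lceil\eta k\rceil$ points of $V$ with smallest $\ninf p$. Record the largest of their $L_\infty$ norms as a scale, provided it is at least $2R$.
\item For each scale $\sigma$, put $\rho_i=D^i\sigma$ for $i=1,2,3$, and do the following.
\begin{enumerate}
\item Run the cube tests at radii $\rho_1$ and $\rho_3$.
\item Let $E=\Cover(P\setminus C(\rho_1),\,b,\,7dk\rho_1,\,t)\setminus C(\rho_2)$. Output the out-guess $P\setminus(C(\rho_2)\cup E)$.
\item If $|E|\le k/4$, let $a(p)=-b(p)+2\int_{H\ni p}E(H)\,dH$. For each staircase $u$ on $E$, output the in-guess $E\setminus\Cover(E,a,7dk\rho_2,u)$.
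\end{enumerate}
\end{enumerate}
Sets that are too small to be guesses are not output.
\end{minipage}}
\medskip

There are at most $(D+1)^{2d}+1$ scales, so the length of the list and the running time are as claimed.

\subsection{Correctness of the Algorithm}

Fix an optimal set $S$. \emph{Throughout this subsection we assume that no guess in the list is correct for $S$}, and we derive a contradiction. Note that $|C(R)\setminus S|\ge n/4$. Define the marginal cost
\[ g(p)=b(p)-2\int_{H\ni p}S(H)\,dH . \]
Then $|g(p)-b(p)|\le2k\|p\|$. For $A\subseteq S$ and $B\subseteq P\setminus S$ with $|A|=|B|$, expanding $\Gamma_b((S\setminus A)\cup B)\ge\Gamma_b(S)$ gives the \emph{exchange inequality}
\begin{equation}\label{eq:ex}
g(B)-g(A)\ \ge\ \int\bigl(B(H)-A(H)\bigr)^2\,dH .
\end{equation}
In particular, with $\lambda=\max_{p\in S}g(p)$, we have $g\le\lambda$ on $S$ and $g\ge\lambda$ on $P\setminus S$.

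Call $p\in C(\rho)$ \emph{$\rho$-neutral} if $|g(p)-\lambda|\le\eta k\rho$. Put $\beta=1/(2D^3)$.

\begin{lemma}\label{le:cube}
Suppose the cube test is run at radius $\rho$.
\begin{enumerate}
\item[(a)] Fewer than $\eta k$ points of $C(\rho)\cap S$, and fewer than $\eta n$ points of $C(\rho)\setminus S$, fail to be $\rho$-neutral.
\item[(b)] There are no sets $A\subseteq C(\rho)\cap S$ and $B\subseteq C(\rho)\setminus S$ with $|A|\ge\beta k$ and $|B|\ge\beta n$ that lie on opposite sides of an open axis-parallel slab of width $\beta\rho$.
\item[(c)] We have $|\lambda|\le3dkR$, and every $\rho$-neutral point has $|g(p)|\le4dk\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On each of the $M$ intervals let $\psi_e$ be the value of $S(H_{e,x})$ at the right end, rounded down to a multiple of $k/M$. Since $S(H_{e,x})$ is nonincreasing in $x$, the difference $S(H_{e,x})-\psi_e(x)$ is nonnegative, and its integral over $[0,\rho]$ is at most $2k\rho/M$. A point has $p_e>0$ for at most $d$ directions. Hence
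\[ g\le\tilde g\le g+\eta k\rho\qquad\text{on } C(\rho). \]

The in-guess for this choice contains a point $q\notin S$. Every $p\in C(\rho)$ outside the guess satisfies $g(p)\ge\tilde g(q)-\eta k\rho\ge\lambda-\eta k\rho$. So at most $\lceil\eta k\rceil-1$ points of $C(\rho)$ have $g<\lambda-\eta k\rho$. Likewise, the out-guess contains a point $q'\in S$, and every $p\in C(\rho)$ outside it satisfies $g(p)\le\tilde g(q')\le\lambda+\eta k\rho$. So at most $\lceil\eta n\rceil-1$ points of $C(\rho)$ have $g>\lambda+\eta k\rho$.

(b) By (a), such sets would each contain $j=\lceil\beta k/2\rceil$ neutral points. Apply~\eqref{eq:ex} to these points. The left side is at most $2j\eta k\rho$. The halfspaces whose boundary lies in the slab contribute $j^2\beta\rho$ to the right side. Thus $\beta^2\le4\eta$, which is false.

(c) By (a) at radius $R$, more than half of the points of $C(R)$ are $R$-neutral. Each of them has $|b(p)-\lambda|\le(2d+\eta)kR\le3dkR$. Since $0$ is a median of $b$ on $C(R)$, we get $|\lambda|\le3dkR$. The second statement follows because $\rho\ge R$. \qed
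\end{proof}

Neutral points can be added or removed cheaply. They therefore free the distant points of $S$ from the cardinality constraint, within a window of size $k/4$. Say that $Y\subseteq E$ is \emph{$\mu$-stable for $(E,a)$} if
\[ \Gamma_a(Z)\ge\Gamma_a(Y)-\mu|Z\triangle Y|
\quad\text{for all } Z\subseteq E \text{ with } |Z\triangle Y|\le k/4 . \]

\begin{lemma}\label{le:stable}
Suppose the cube test is run at radius $\rho$, and $|S\setminus C(\rho)|\le t$. Then for every $\rho'\ge\rho$, the set $Y=S\setminus C(\rho')$ is $7dk\rho'$-stable for $(P\setminus C(\rho'),b)$.
\end{lemma}

\begin{proof}
Let $Z\subseteq P\setminus C(\rho')$ with $j=|Z\triangle Y|\le k/4$. By Lemma~\ref{le:cube}(a), there are at least $k/4$ $\rho$-neutral points in $S$ and at least $k/4$ outside $S$. Replace $Y$ by $Z$ in $S$, and restore the cardinality by adding or removing at most $j$ of these neutral points. Let $\nu$ and $\nu'$ be the signed indicator functions of these two changes. We extend the notation $g(\cdot)$ and $(\cdot)(H)$ linearly to them. Then
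\[ |\nu(H)|\le j,\qquad \int|\nu'(H)|\,dH\le jd\rho',\qquad g(\nu')\le4dk\rho'j . \]
By~\eqref{eq:ex}, $g(\nu)+g(\nu')\ge\int(\nu(H)+\nu'(H))^2\,dH$. Therefore
\[ g(\nu)-\int\nu(H)^2\,dH\ \ge\ -4dk\rho'j-2j^2d\rho'\ \ge\ -5dk\rho'j . \]
Put $S_0=S\cap C(\rho')$, so that $\int S_0(H)\,dH\le dk\rho'$. Then
\[ \Gamma_b(Z)-\Gamma_b(Y)=g(\nu)-\int\nu(H)^2\,dH+2\int S_0(H)\nu(H)\,dH\ \ge\ -7dk\rho'j . \]
\qed
\end{proof}

A stable set may be far from every global minimizer of $\Gamma_a$. The next lemma shows that replacing $x^2$ by $h_H(x)$ removes this difficulty. Its first assertion is the usual monotonicity argument for submodular minimizers~\cite{topkis}.

\begin{lemma}\label{le:cover}
Let $Y$ be $\mu$-stable for $(E,a)$, with $|Y|\le k/4$. Let $s$ be a positive integer with $8ds\le k/4$, and suppose that $Y(H)\le u(H)\le Y(H)+s$ for all $H$. Then $Z=\Cover(E,a,\mu,u)$ contains $Y$, and fewer than $8ds$ points of $Z\setminus Y$ have $\ninf p>3d\mu/s$.
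\end{lemma}

\begin{proof}
On subsets of $Y$, the function $F$ equals $\Gamma_a-2\mu|\cdot|$. Stability, submodularity, and minimality of $Z$ give
\[ \mu|Y\setminus Z|\le F(Y\cap Z)-F(Y)\le F(Z)-F(Y\cup Z)\le0 . \]
So $Y\subseteq Z$.

Let $B=Z\setminus Y$. For each direction $e$ take the $4s$ points of $B$ with largest $p_e$, or all of $B$ if it has fewer points. Let $B'$ be the union of these sets, so $|B'|\le8ds$. Abbreviate $y=Y(H)$, $z=B(H)$, and $z'=B'(H)$. Add the two inequalities
\[ F(Z)\le F(Z\setminus B'),\qquad \Gamma_a(Y)-\mu|B'|\le\Gamma_a(Y\cup B') . \]
The terms $a(B')$ cancel, and we obtain
\[ \int\Bigl[(y+z')^2-y^2-h_H(y+z)+h_H(y+z-z')\Bigr]\,dH\ \le\ 3\mu|B'|\ \le\ 24d\mu s . \]

If $z<4s$, then $z'=z$, and the integrand equals $(y+z)^2-h_H(y+z)\ge0$. If $z\ge4s$, then $z'\ge4s$. The slope of $h_H$ is at most $2(y+s)$, so in this case the integrand is at least $z'(z'-2s)\ge8s^2$. Hence the halfspaces with $B(H)\ge4s$ have measure at most $3d\mu/s$. It follows that, in each direction $e$, fewer than $4s$ points of $B$ have $p_e>3d\mu/s$. \qed
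\end{proof}

We apply this lemma twice, first to exclude distant points and then to include them.

\begin{lemma}\label{le:tail}
Let $\sigma$ be a scale with $|S\setminus C(\rho_1)|\le t$, where $\rho_i=D^i\sigma$. Then
\[ |P\setminus C(\rho_3)|\le\frac n{16d}\qquad\text{and}\qquad|S\setminus C(\rho_3)|\le\frac t4 . \]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:stable}, Lemma~\ref{le:cover} applies to the call in Step~3(b), with $Y=S\setminus C(\rho_1)$ and $s=t$. By~\eqref{eq:par}, $3d\mu/s=21d^2k\rho_1/t\le\rho_2$. Hence
\[ S\setminus C(\rho_2)\subseteq E,\qquad |E|\le t+8dt\le\frac k{16d}\le\frac n{32d} . \]
The set $P\setminus(C(\rho_2)\cup E)$ is disjoint from $S$. Since no guess is correct, it has fewer than $\eta n$ points. This proves the first inequality.

As $|E|\le k/4$, Step~3(c) is carried out. By Lemma~\ref{le:stable}, the set $E\cap S=S\setminus C(\rho_2)$ is $7dk\rho_2$-stable for $(E,b)$. The function $a$ of that step satisfies
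\[ \Gamma_b(E\setminus Z)=\Gamma_b(E)+\Gamma_a(Z)\qquad(Z\subseteq E). \]
So $Y=E\setminus S$ is $7dk\rho_2$-stable for $(E,a)$.

For a direction $e$, let $y_i$ be the number of points of $Y$ in the first $i$ blocks of its list. Mark block $i$ if $\lceil2y_i/r\rceil>\lceil2y_{i-1}/r\rceil$; the increase is never more than one. If $H_{e,x}$ meets exactly $i$ blocks, this staircase has $u(H_{e,x})=\frac r2\lceil2y_i/r\rceil$, while $Y(H_{e,x})\le y_i\le Y(H_{e,x})+r/2$. Thus $Y(H)\le u(H)\le Y(H)+r$ for all $H$.

Now apply Lemma~\ref{le:cover} with $s=r$. By~\eqref{eq:par}, $21d^2k\rho_2/r\le\rho_3$. So the set $E\setminus\Cover(E,a,7dk\rho_2,u)$ is contained in $S$, and it contains all but at most $8dr\le t/8$ points of $S\setminus C(\rho_3)$. Since no guess is correct, it has fewer than $\eta k\le t/8$ points. This proves the second inequality. \qed
\end{proof}

It remains to show that Step~2 finds a suitable scale. Let $S^*$ consist of $t$ points of $S$ with largest $L_\infty$ norm, and let $\rho^*$ be the smallest of these norms.

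\begin{lemma}\label{le:scale}
If $\rho^*>2DR$, then there is a scale $\sigma>\rho^*/D$ such that at least $t/2$ points of $S$ have $\ninf p\ge\sigma$.
\end{lemma}

\begin{proof}
Let $\rho_0=\rho^*/D>2R$. Consider the iteration of Step~2 in which $m_e$ is $S(H_{e,\rho_0})$ rounded down to a multiple of $k/D$. We have
\begin{equation}\label{eq:diff}
g(p)-g^*(p)=2\sum_{e'}\int_0^{p_{e'}}\bigl(m_{e'}-S(H_{e',x})\bigr)\,dx .
\end{equation}

\medskip\noindent
{\bf Claim 1:} {\em $V\cap C(\rho_0)\subseteq S$.}

For $x\le\rho_0$ the integrands in~\eqref{eq:diff} are nonpositive. So each $p\in V\cap C(\rho_0)$ has $g(p)\le g^*(p)<-3dkR\le\lambda$, and therefore lies in $S$.

\medskip\noindent
{\bf Claim 2:} {\em $|S^*\setminus V|\le t/4$.}

Fix a direction $e$, and let $A$ be the set of points of $S^*\setminus V$ with $p_e=\ninf p$. Suppose that $j=|A|>0$. Put $A_x=A(H_{e,x})$ and
\[ L=\sum_{p\in A}p_e=\int_0^\infty A_x\,dx\ \ge\ jD\rho_0 . \]
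Let $B$ consist of $j$ $R$-neutral points outside $S$. Then $g(B)\le4dkRj$ and $\int A(H)B(H)\,dH\le j^2dR$. So~\eqref{eq:ex} yields
\begin{equation}\label{eq:up}
g(A)\le 6dk\rho_0j-\int_0^\infty A_x^2\,dx .
\end{equation}

For a lower bound on $g(A)$ we use~\eqref{eq:diff}. Each integrand is at least $-k$ for $x<\rho_0$, and at least $-k/D$ for $x\ge\rho_0$. When $e'=e$, we may add $j-A_x$ to both bounds. Indeed, this number is zero for $x<\rho_0$, and otherwise it counts points of $S$ in $H_{e,\rho_0}\setminus H_{e,x}$. Every $p\in A$ has $g^*(p)\ge-3dk\rho_0$, because $p\notin V$. Hence
\[ g(p)\ge-5dk\rho_0-\frac{2dk}{D}\,p_e+2\int_0^{p_e}(j-A_x)\,dx\qquad(p\in A). \]
Summing over $A$ and comparing with~\eqref{eq:up}, we get
\[ \int_0^\infty\bigl[2A_x(j-A_x)+A_x^2\bigr]\,dx\ \le\ 11dk\rho_0j+\frac{2dk}DL\ \le\ \frac{13dk}DL . \]
The integrand is at least $jA_x$, so the left side is at least $jL$. Thus $j\le13dk/D$. Summing over the $2d$ directions gives $|S^*\setminus V|\le26d^2k/D\le t/4$.

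\medskip
By Claim~2, $|V|\ge\eta k$, so this iteration outputs an in-guess. Let $\sigma$ be the largest $L_\infty$ norm in the guess. The guess is not contained in $S$, so Claim~1 gives $\sigma>\rho_0>2R$, and $\sigma$ is recorded as a scale. Fewer than $\eta k$ points of $V$ have norm less than $\sigma$. By Claim~2, at least $3t/4-\eta k\ge t/2$ points of $S^*$ have norm at least $\sigma$. \qed
\end{proof}

We now finish the proof of Proposition~\ref{pr:list}. In each of two cases we choose a scale $\sigma$ with $D\sigma\ge\rho^*$, so that Lemma~\ref{le:tail} applies. We then contradict Lemma~\ref{le:cube}(b) at radius $\rho_3=D^3\sigma$, where the slab width is $\beta\rho_3=\sigma/2$.

\medskip\noindent
{\bf Case 1:} $\rho^*>2DR$.

Take $\sigma$ from Lemma~\ref{le:scale}. By Lemma~\ref{le:tail}, at least $t/4$ points of $S\cap C(\rho_3)$ have $\ninf p\ge\sigma$. For some direction $e$, at least $t/(8d)\ge\beta k$ of them have $\langle p,e\rangle\ge\sigma$. On the other hand, $C(R)\setminus S$ has at least $n/4$ points, all with $\langle p,e\rangle\le R\le\sigma/2$. This contradicts Lemma~\ref{le:cube}(b).

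\medskip\noindent
{\bf Case 2:} $\rho^*\le2DR$.

Take $\sigma=2R$, so that the slab width is $R$. Let $G^+$ and $G^-$ be the sets of points of $C(\rho_3)$ with first coordinate at least $R$ and at most $-R$, respectively. By the choice of $R$ and Lemma~\ref{le:tail}, each has at least $n/(16d)\ge2\beta n$ points.

Suppose that at least half of $G^+$ lies outside $S$. By Lemma~\ref{le:cube}(b), fewer than $\beta k$ points of $S\cap C(\rho_3)$ have nonpositive first coordinate. Then at least half of $G^-$ lies outside $S$ as well. So fewer than $\beta k$ points of $S\cap C(\rho_3)$ have nonnegative first coordinate. This is impossible, since $|S\cap C(\rho_3)|\ge k-t$.

If instead at least half of $G^+$ lies in $S$, the same argument with $S$ and $P\setminus S$ interchanged gives $|C(\rho_3)\setminus S|<2\beta n$. This contradicts $|C(R)\setminus S|\ge n/4$.

\medskip
Hence some guess is correct for $S$. This proves Proposition~\ref{pr:list} and Theorem~\ref{th:main}. \qed

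\section{Cuts and Unbounded Dimension}\label{sec:more}

\begin{corollary}\label{co:cut}
For fixed $d$, maximum cut, maximum bisection, and min-sum $2$-clustering of a point set in $\mathbb{R}^d$ under $L_1$ distances can be solved in polynomial time.
\end{corollary}

\begin{proof}
The total distance between $S$ and $P\setminus S$ is $\sum_{p\in S}w(p,P)-2w(S)$. Apply Theorem~\ref{th:main} with $c(p)=-w(p,P)/2$, for $k=\lfloor n/2\rfloor$ or for every $k$. A maximum cut also minimizes $w(S)+w(P\setminus S)$. \qed
\end{proof}

The next statement shows two limits on Theorem~\ref{th:main}. The reduction in part~(a) is standard and is included for completeness.

\begin{proposition}\label{pr:limits}
(a) If $d$ is part of the input, minimizing $w(S)$ is NP-hard, even for $P\subseteq\{0,1\}^d$.
(b) For fixed $d$, an instance with costs can have $\Omega(n^{2d-1})$ optimal sets.
\end{proposition}

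\begin{proof}
(a) Independent set is NP-hard in cubic graphs~\cite{gj}, so clique is NP-hard in regular graphs. In a $\Delta$-regular graph with $\Delta\ge2$, represent each vertex by the incidence vector of its edges. Adjacent vertices have distance $2\Delta-2$, and all other pairs have distance $2\Delta$. So $w(S)=(2\Delta-2)\binom k2$ exactly when $S$ is a clique.

(b) Put $k$ points on each of the $2d$ coordinate rays, so that $n=2dk$. If $p$ is the $j_p$-th outermost point of its ray, let $c(p)=(2j_p-1-k)\|p\|$. For $|Z|=k$,
\[ c(Z)+w(Z)=\int\Bigl[\,\sum_{p\in Z\cap H}(2j_p-1)-Z(H)^2\Bigr]\,dH\ \ge\ 0 . \]
Equality holds whenever $Z$ takes the outermost points of each ray. There are $\binom{k+2d-1}{2d-1}$ such sets. \qed
\end{proof}

\section{Conclusions}

Selecting $k$ points with minimum average $L_1$ distance is polynomial in every fixed dimension, and NP-hard when the dimension is unbounded. The dependence on $d$ remains open. By Proposition~\ref{pr:limits}(b), listing all optimal sets in the presence of costs needs an exponent at least linear in $d$, which is far below our bound. We do not know whether one optimal set can be found in time $f(d)\,n^{O(1)}$. An exact algorithm with a small exponent for three-dimensional meshes would be of particular interest.

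Our proofs use the decomposition of the $L_1$ metric into axis-parallel cuts. Euclidean distance has a similar decomposition over all halfspaces, and it is natural to ask whether the method extends to it.

\end{document}
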